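\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{hypothesis*}{Main Hypothesis}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\ASL}{\mathrm{ASL}}
\newcommand{\GaL}{\mathrm{\Gamma L}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\step}[2]{\par\medskip\noindent$\mathbf{#1}^\circ$. \emph{#2}\par\smallskip}

\begin{document}

\title[Graphs of pushing up type]{A short proof of the van Bon--Parker theorem on graphs of pushing up type}
\author{Claude}
\date{Autonomous unpublished manuscript}

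\begin{abstract}
Let $\Delta$ be a thick, locally finite, locally $s$-arc transitive $G$-graph with $s\ge 4$ which is of pushing up type with respect to a $1$-arc $(x,y)$ and a prime $p$. Van Bon and Parker proved that $p$ is odd, that $O_p(G_x^{[1]})$ is elementary abelian, and that the group induced by $G_x$ on the neighbours of $x$ lies between $\PSL_2(p^a)$ and $\PGaL_2(p^a)$. We give a short proof of their full theorem which uses neither the classification of the finite simple groups nor any pushing up theorem.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$G$-graph} is a connected simple graph $\Delta$ equipped with a group $G\le\Aut(\Delta)$. For a vertex $u$ we write $\Delta(u)$ for its set of neighbours and $G_u$ for its stabilizer. The action of $G_u$ on $\Delta(u)$ has kernel $G_u^{[1]}$ and image $G_u^{\Delta(u)}$. An \emph{$s$-arc} is a walk $(u_0,\dots,u_s)$ in which $u_{i-1}\ne u_{i+1}$ for $0<i<s$. The $G$-graph $\Delta$ is called
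\begin{itemize}
\item[-] \emph{thick} if $|\Delta(u)|\ge3$ for all $u$;
\item[-] \emph{locally finite} if all the groups $G_u$ are finite;
\item[-] \emph{locally $s$-arc transitive} if each $G_u$ permutes the $s$-arcs starting at $u$ transitively.
\end{itemize}
Given a prime $p$, put
$$Q_u=O_p(G_u^{[1]})\quad\text{and}\quad L_u=\langle Q_v\mid v\in\Delta(u)\rangle Q_u.$$
Then $\Delta$ is of \emph{pushing up type} with respect to the $1$-arc $(x,y)$ and $p$ if $C_{G_u}(Q_u)\le Q_u$ for every vertex $u$, and $Q_x\le Q_y$.

Van Bon and Stellmacher \cite{BS} showed that the vertex stabilizers of a thick, locally finite, locally $s$-arc transitive $G$-graph form a weak $BN$-pair once $s\ge6$. Graphs of pushing up type are one of the obstacles to such a statement for $s\in\{4,5\}$. Their structure at $x$ is described by the following result of van Bon and Parker \cite[Theorem 1.1]{BP}, of which we give a new proof.

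\begin{theorem}\label{thm:main}
Let $\Delta$ be a thick, locally finite, locally $s$-arc transitive $G$-graph, where $s\ge4$. If $\Delta$ is of pushing up type with respect to the $1$-arc $(x,y)$ and the prime $p$, then $p$ is odd and there is a power $q=p^a$ such that
\begin{enumerate}[(a)]
\item $\PSL_2(q)\le G_x^{\Delta(x)}\le\PGaL_2(q)$, with $\Delta(x)$ identified with the $q+1$ points of the projective line;
\item $Q_x$ is elementary abelian, $L_x/Q_x\cong\SL_2(q)$ and $O^p(L_x)\cong\ASL_2(q)'$.
\end{enumerate}
\end{theorem}

The only earlier proof known to us is the one in \cite{BP}. It relies on the list of finite $2$-transitive groups, and so on the classification of the finite simple groups. The groups $\PSL_n(q)$ with $n\ge3$ are removed from the list by means of Zsigmondy primes, with further arguments for $\PSL_3(2)$, $\PSL_3(3)$, $\PSL_3(7)$, $\PSL_3(8)$, $\PSL_4(4)$ and $\PSL_7(2)$. These call on Kantor's theorem on Singer cycles \cite{Ka} and on the pushing up theorem for weak $BN$-pairs \cite{MS}. The remaining groups are dealt with by \cite[Section 3]{BS} and nine steps of the proof of \cite[Lemma 7.7]{BS}.

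Our proof uses no result from \cite{BP,BS,Ka,MS} and does not need the classification. Apart from basic group theory, as found in \cite{KS}, we quote three classical results, stated at the end of Section~2. They are O'Nan's 1972 characterization of $\PSL_n(q)$, Zsigmondy's theorem, and the fact that a finite semifield with the right inverse property is a field. The main change of approach is to work from the start with the action of $Q_y$ on $\Omega_1(Z(Q_x))$, rather than with the $p'$-structure of the stabilizers. This action allows us to treat the groups $\PSL_n(q)$ together and then to construct the projective line directly.

Several of the techniques are borrowed. Lemma~\ref{lem:key} extends \cite[Lemma 2.8]{BP} by a device from the proof of \cite[Lemma 2.4]{BP}, and the idea of using Zsigmondy primes is also taken from \cite{BP}. The shifting of critical paths in Lemma~\ref{lem:push} comes from the amalgam method, as in Stellmacher \cite{St}. Lemma~\ref{lem:offenders} uses the measuring argument of Chermak and Delgado \cite{CD}, and Lemma~\ref{lem:fix}(i) is an instance of Gleason's lemma. Recognizing $\SL_2(q)$ through an additive group of endomorphisms closed under inversion is an idea found in Glauberman \cite{Gl}.

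Section~2 contains the graph theoretic arguments, which lead to a criterion for $Q_x$ to be elementary abelian. In Section~3 we exclude the projective groups of degree at least $3$. In Section~4 we find a natural $\SL_2(q)$-module for $L_x$, and in Section~5 we deduce Theorem~\ref{thm:main}. The following is in force from now on.

\begin{hypothesis*}
The $G$-graph $\Delta$, the $1$-arc $(x,y)$ and the prime $p$ satisfy the assumptions of Theorem~\ref{thm:main}.
\end{hypothesis*}

\section{Preliminaries}

\begin{notation}\label{not}
We extend $(x,y)$ to a $3$-arc $(w,x,y,z)$ and write
\begin{align*}
G_{u_0,\dots,u_t}&=G_{u_0}\cap\dots\cap G_{u_t};\\
Z_u&=\Omega_1(Z(Q_u));\\
P_u&=Q_u/Q_x\quad\text{for }u\in\Delta(x).
\end{align*}
An \emph{offender} is a subgroup $1\ne A\le P_y$ with $|Z_x:C_{Z_x}(A)|\le|A|$.
\end{notation}

For $1\le t\le3$, the stabilizer of a $t$-arc $(u_0,\dots,u_t)$ is transitive on $\Delta(u_t)\setminus\{u_{t-1}\}$. In particular, $G_u$ is $2$-transitive on $\Delta(u)$, and $G_{u,v}$ is maximal in $G_u$ for $v\in\Delta(u)$. Since $\Delta$ is connected, $\langle G_x,G_y\rangle$ is transitive on edges. Therefore no non-trivial subgroup of $G_{x,y}$ is normal in both $G_x$ and $G_y$.

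As $C_{G_x}(Q_x)\le Q_x$, we have $Q_x\neq 1$, and so $Q_x<Q_y$. Thus $\Delta$ is bipartite with parts $x^G$ and $y^G$. Whatever we prove about $(x,y,z)$ holds, by conjugation, for every $2$-arc starting in $x^G$.

\begin{lemma}\label{lem:key}
If $1\ne R\le Q_y$ and $G_{y,z}$ normalizes $R$, then $N_{G_x}(R)\le G_y$.
\end{lemma}

\begin{proof}
Suppose that $g\in N_{G_x}(R)$ moves $y$. The stabilizer of the $3$-arc $(z^g,y^g,x,y)$ lies in $(G_{y,z})^g$, so it normalizes $R^g=R$. It is transitive on $\Delta(y)\setminus\{x\}$, so by thickness it does not fix $z$. The maximality of $G_{y,z}$ gives $R\trianglelefteq G_y$. Then $R$ is also normalized by $\langle G_{x,y},g\rangle=G_x$, whence $R=1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:basic}
The following hold:
\begin{enumerate}[(i)]
\item $P_y$ acts faithfully on $\Delta(x)$, and $y$ is its only fixed point;
\item $|\Delta(x)|\equiv1\pmod p$, $O_p(G_x^{\Delta(x)})=1$ and $O_p(G_x)=Q_x$;
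\item $C_{Z_x}(Q_y)=Z_y$, $C_{G_x}(Z_x)\le G_x^{[1]}$ and $C_{Q_y}(Z_x)=Q_x$;
\item if $g\in Q_y$ moves $u\in\Delta(x)$, then $Q_y\le\langle Q_u,Q_{u^g}\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). The $p$-group $Q_y\cap G_x^{[1]}$ is normal in $G_x^{[1]}$ and so equals $Q_x$. The fixed points of $P_y\ne1$ form a proper $G_{x,y}$-invariant subset of $\Delta(x)$ containing $y$, which must be $\{y\}$.

(ii). The congruence follows from (i). The rest holds because non-trivial normal subgroups of a $2$-transitive group are transitive.

(iii). Since $C_{G_x}(Q_x)\le Q_x\le Q_y$, we have $Z_y\le Z_x$ and hence $Z_y=C_{Z_x}(Q_y)$. By Lemma~\ref{lem:key} with $R=Z_y$, the normal subgroup $C_{G_x}(Z_x)$ of $G_x$ fixes $y$. So it lies in $G_x^{[1]}$, and (i) gives the last assertion.

(iv). The group $\langle Q_u,Q_{u^g}\rangle$ is contained in $\langle Q_u,Q_y\rangle$, and the two are conjugate by $2$-transitivity. Hence they are equal.
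\end{proof}

As $Z_x$ does not fix every vertex, there are $u,v\in x^G$ with $Z_u\not\le Q_v$. Let $b$ be the least distance between two such vertices; it is even and positive. A path $(u_0,\dots,u_b)$ with $u_0\in x^G$ and $Z_{u_0}\not\le Q_{u_b}$ is \emph{critical}.

\begin{lemma}\label{lem:critical}
Let $(u_0,\dots,u_b)$ be a critical path.
\begin{enumerate}[(i)]
\item The reversed path is critical, $Z_{u_b}\le Q_{u_1}$, and
$$1\ne[Z_{u_0},Z_{u_b}]\le Z_{u_0}\cap Z_{u_b}.$$
\item $|Z_{u_0}:C_{Z_{u_0}}(Z_{u_b})|=|Z_{u_0}Q_{u_b}/Q_{u_b}|$.
\end{enumerate}
In particular, there is an offender $A$ with $[Z_x,A,A]=1$.
\end{lemma}

\begin{proof}
The minimality of $b$ gives $Z_{u_b}\le Q_{u_2}\le Q_{u_1}$ and likewise $Z_{u_0}\le Q_{u_{b-1}}$. So $Z_{u_0}$ and $Z_{u_b}$ normalize each other. By Lemma~\ref{lem:basic}(iii), $C_{Z_{u_0}}(Z_{u_b})=Z_{u_0}\cap Q_{u_b}\ne Z_{u_0}$. This proves (i) and (ii).

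After reversing and conjugating the path if necessary, we have $|Z_{u_0}Q_{u_b}/Q_{u_b}|\le|Z_{u_b}Q_{u_0}/Q_{u_0}|$ and $(u_0,u_1)=(x,y)$. Now take $A=Z_{u_b}Q_x/Q_x$.
\end{proof}

The next lemma will be applied twice, in Sections~3 and~5.

\begin{lemma}\label{lem:push}
Suppose that every offender $A$ satisfies
\begin{enumerate}[(a)]
\item $|Z_x:C_{Z_x}(A)|=|A|$;
\item $[Z_x,A]=[Z_x,Q_y]$;
\item $A=P_y$ if $G_{x,y,z}$ normalizes $A$.
\end{enumerate}
Then $Q_x=Z_x$. Moreover, $Q_uQ_v=Q_y$ and $Q_u\cap Q_v=Z_y$ for all distinct $u,v\in\Delta(y)$.
\end{lemma}

\begin{proof}
Let $(u_0,\dots,u_b)$ be any critical path. By Lemma~\ref{lem:critical}(ii), one of $Z_{u_b}Q_{u_0}/Q_{u_0}$ and $Z_{u_0}Q_{u_b}/Q_{u_b}$ is conjugate to an offender. By (a) they have the same order, so both are. Hence (b) gives
\begin{equation}\label{eq:comm}
[Z_{u_0},Q_{u_1}]=[Z_{u_0},Z_{u_b}]=[Q_{u_{b-1}},Z_{u_b}].
\end{equation}

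Assume that $b>2$. Choose $g\in Z_{u_b}\setminus Q_{u_0}$. By Lemma~\ref{lem:basic}(i), $g$ moves some $v\in\Delta(u_0)$. The subgroup $V=\langle Z_t\mid t\in\Delta(v)\rangle$ of $Q_v$ is normal in $G_v$, so by Lemma~\ref{lem:key} it is not normalized by $g$. If $V\le Q_{u_{b-2}}$, then $V\le Q_{u_{b-1}}$ and \eqref{eq:comm} yields $[V,g]\le Z_{u_0}\le V$, which is impossible.

So $Z_t\not\le Q_{u_{b-2}}$ for some $t\in\Delta(v)$. By the minimality of $b$, we have $t\ne u_0$ and $(t,v,u_0,\dots,u_{b-2})$ is a critical path. Applying \eqref{eq:comm} to this path and using $b>2$, we obtain
$$1\ne[Z_t,Q_v]=[Z_t,Z_{u_{b-2}}]\le Z_{u_{b-2}}\le Q_{u_b}.$$
Thus $[Z_t,Q_v]$ is centralized by $g$ and normalized by $G_{v,t}$. This contradicts Lemma~\ref{lem:key} for the arc $(u_0,v,t)$.

Hence $b=2$ and $(x,y,z)$ is critical. So $Z_zQ_x/Q_x$ is an offender, and (c) gives $Q_y=Z_zQ_x$. By symmetry $Q_y=Z_xQ_z$, and so $Q_x=Z_x(Q_x\cap Q_z)$. Therefore $\Phi(Q_x)=\Phi(Q_x\cap Q_z)$, and by symmetry this group equals $\Phi(Q_z)$. It is normalized by $G_x$ and $G_z$, so it is trivial by Lemma~\ref{lem:key}. Thus $Q_x=Z_x$ and $Q_y=Q_xQ_z$. It follows that $Q_x\cap Q_z$ is central in $Q_y$ and so equals $Z_y$. The $2$-transitivity of $G_y$ on $\Delta(y)$ finishes the proof.
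\end{proof}

We end this section with the three quoted results.

\begin{theorem}[O'Nan \cite{ON}]\label{thm:onan}
Let $X$ be a $2$-transitive permutation group on a finite set $\Omega$, and let $\omega\in\Omega$. If $X_\omega$ has an abelian normal subgroup which is not semiregular on $\Omega\setminus\{\omega\}$, then $\PSL_n(q)\le X\le\PGaL_n(q)$ for some $n\ge3$ and some prime power $q$, with $\Omega$ the set of points of the projective space.
\end{theorem}

\begin{theorem}[Zsigmondy \cite{Zs}]\label{thm:zs}
If $e\ge3$ and $p^e\ne64$, then some prime divides $p^e-1$ but divides no $p^i-1$ with $1\le i<e$.
\end{theorem}

A \emph{finite semifield} is a finite, not necessarily associative ring with identity and without zero divisors. The next statement combines the theorems of Skornyakov--San Soucie and Artin--Zorn; see \cite[Chapter VI]{HP}.

\begin{theorem}\label{thm:field}
Let $T$ be a finite semifield with the right inverse property: for each $\eta\ne0$ there is $\eta'$ such that $(\xi\eta)\eta'=\xi$ for all $\xi\in T$. Then $T$ is a field.
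\end{theorem}

\section{Projective groups of degree at least $3$ do not occur}

The aim of this section is the following result.

\begin{proposition}\label{prop:notlnq}
There are no $n\ge3$ and $q$ such that $\PSL_n(q)\le G_x^{\Delta(x)}\le\PGaL_n(q)$ with $\Delta(x)$ the set of projective points.
\end{proposition}

We need one fact about transitive semilinear groups.

\begin{lemma}\label{lem:linear}
Let $q$ be a power of $p$ and $E=\F_q^d$ with $d\ge2$. Suppose that a finite group $H$ acts semilinearly on $E$ and transitively on its hyperplanes.
\begin{enumerate}[(i)]
\item $E$ is an irreducible $\F_pH$-module.
\item If $M$ and $N$ are $\F_pH$-modules of order less than $|E|$, then every $H$-homomorphism $E\to\Hom_{\F_p}(M,N)$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
A collineation group has equally many orbits on points and on hyperplanes. So $H$ is transitive on the $m=(q^d-1)/(q-1)$ one-dimensional $\F_q$-subspaces of $E$, as well as on those of its dual.

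(i). A non-zero $\F_pH$-submodule of $E$, or of its dual, meets every $1$-space non-trivially and so has order greater than $q^{d-1}$. The orders of a submodule and its annihilator have product $q^d\le q^{2(d-1)}$. So one of the two is zero.

(ii). Otherwise $E$ embeds in $\Hom_{\F_p}(M,N)$ by (i), so $C_H(M)\cap C_H(N)$ centralizes $E$. Write $|E|=p^e$. If $e=2$, then $|\Hom_{\F_p}(M,N)|\le p<|E|$. Hence $e\ge3$.

If $p^e\ne64$, let $r$ be a prime given by Theorem~\ref{thm:zs}. A Sylow $r$-subgroup of $H$ centralizes $M$ and $N$. It does not centralize $E$, since $r$ divides $m$. This is a contradiction.

So $p^e=64$ and $(q,m)$ is $(2,63)$, $(4,21)$ or $(8,9)$. The Sylow $3$-subgroups of $\GL_5(2)$ are elementary abelian, so a Sylow $3$-subgroup $S$ of $H$ induces an elementary abelian group on $E$. Hence $S$ leaves invariant a subgroup of order $2$ or $4$, and has an orbit of length at most $3$ on $1$-spaces. If $q=4$, then $S$ is diagonalizable and even fixes a $1$-space. But by the transitivity of $H$, the length of every $S$-orbit on $1$-spaces is divisible by the $3$-part of $m$, a contradiction.
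\end{proof}

For the rest of this section, suppose that Proposition~\ref{prop:notlnq} is false, and put $d=n-1$. The stabilizer of $y$ in $G_x^{\Delta(x)}$ is a semidirect product $E\rtimes Y$, where $E\cong\F_q^d$ is the group of elations with centre $y$ and $\SL_d(q)\le Y\le\GaL_d(q)$. Since $Y$ is faithful and irreducible on $E$, the only non-trivial normal subgroup of $E\rtimes Y$ of prime power order is $E$. Thus $q$ is a power of $p$ and we may identify $P_y$ with $E$.

The stabilizers in $P_y$ of the vertices of $\Delta(x)\setminus\{y\}$ are precisely the hyperplanes of $P_y$. Hence Lemma~\ref{lem:linear} applies to every subgroup of $G_{x,y}$ which is transitive on $\Delta(x)\setminus\{y\}$.

\begin{lemma}\label{lem:index}
$|Z_x:Z_y|\ge|P_y|$.
\end{lemma}

\begin{proof}
Choose $v\in\Delta(z)\setminus\{y\}$. Then $H=G_{x,y,z,v}$ is transitive on $\Delta(x)\setminus\{y\}$. Define $H$-modules
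$$M=M_0/Z_y=C_{Z_x/Z_y}(Q_y)\quad\text{and}\quad N=Z_y/(Z_y\cap Z_v).$$
As $N$ embeds in $Z_z/Z_v$, both have order at most $|Z_x:Z_y|$.

By Lemma~\ref{lem:basic}(iii), $R=[M_0,Q_y]$ is a non-trivial subgroup of $Z_y$, and it is normalized by $G_{x,y}$. The subgroup $Q_v$ of $G_z$ moves $y$. So Lemma~\ref{lem:key} for the arc $(z,y,x)$ shows that $Q_v$ does not centralize $R$. Hence $R\not\le Z_v$, and commutation defines a non-zero $H$-homomorphism $P_y\to\Hom_{\F_p}(M,N)$. Now apply Lemma~\ref{lem:linear}(ii).
\end{proof}

\begin{lemma}\label{lem:offenders}
Every offender satisfies (a), (b) and (c) of Lemma~\ref{lem:push}.
\end{lemma}

\begin{proof}
Part (c) follows from Lemma~\ref{lem:linear}(i).

For $A\le P_y$ put $C(A)=C_{Z_x}(A)$ and $f(A)=|A||C(A)|$. For $A,B\le P_y$ we have $C(AB)=C(A)\cap C(B)$ and $C(A\cap B)\ge C(A)C(B)$. Hence
$$f(A)f(B)\le f(AB)f(A\cap B),$$
with equality only if $C(A\cap B)=C(A)C(B)$. So the set $\mathcal M$ of subgroups on which $f$ is largest is closed under products and intersections. Since offenders exist, $\mathcal M$ has a non-trivial member. The largest member of $\mathcal M$ is $G_{x,y}$-invariant, and therefore equals $P_y$. By Lemma~\ref{lem:index}, $f(P_y)\le f(1)$. Thus $\mathcal M$ consists of $1$ and the offenders, and (a) holds.

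Distinct minimal offenders intersect trivially, and $G_{x,y}$ is transitive on $P_y\setminus\{1\}$. So the minimal offenders are conjugate and cover $P_y$. Let $B$ be maximal in $\mathcal M\setminus\{P_y\}$. If $A\not\le B$ is a minimal offender, then $A\cap B=1$ and $AB=P_y$. Hence $Z_x=C(A)C(B)$ and
$$[Z_x,A]=[C(B),A]=[C(B),P_y].$$
The right side does not depend on $A$, and these subgroups $A$ generate $P_y$ because they cover $P_y\setminus B$. So $[Z_x,A]=[Z_x,P_y]$. By conjugacy this holds for all minimal offenders, and (b) follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:notlnq}]
By Lemmas~\ref{lem:push} and~\ref{lem:offenders}, the groups $Q_u$ with $u\in\Delta(y)$ are abelian, and any two of them have product $Q_y$ and intersection $Z_y$. In particular $Q_y'\le Z_y$, so commutation in $Q_y$ is bilinear.

The group $G_{w,x,y,z}$ is transitive on $\Delta(z)\setminus\{y\}$. By Lemma~\ref{lem:linear}(i) it is irreducible on $Q_y/Q_z\cong Q_x/Z_y$. It normalizes $Z_w\le Q_x$. Also $|Z_w|=|Z_y|$, and $Z_w\ne Z_y$ by Lemma~\ref{lem:key} because $Q_w$ moves $y$. Hence $Q_x=Z_wZ_y$. For $u\in\Delta(y)\setminus\{x\}$ we obtain $Q_y=Z_wQ_u$, and so
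\begin{equation}\label{eq:Zw}
[Q_u\cap G_w,Q_y]=[Q_u\cap G_w,Z_w]\le Z_w.
\end{equation}

As $d\ge2$, the stabilizer of $w$ in $P_y=Q_zQ_x/Q_x$ is non-trivial. So there is $c\in(Q_z\cap G_w)\setminus Z_y$. Choose $u\in\Delta(y)\setminus\{x,z\}$ and write $c=hk$ with $h\in Z_w$ and $k\in Q_u$. Then $k$ fixes $w$. Applying \eqref{eq:Zw} to $c$ and to $k$ gives $[h,Q_y]\le Z_w$.

Let $g\in Q_y$ move $w$. Then $h^g\in Z_w\cap Z_{w^g}$, so $Q_y$ centralizes $h^g$ by Lemma~\ref{lem:basic}(iv). Thus $h\in Z_y$, and $c\in Q_z\cap Q_u=Z_y$, contrary to the choice of $c$.
\end{proof}

\section{$L_x$ acts as $\SL_2(q)$ on a chief factor}

In this section we prove

\begin{proposition}\label{prop:sl2}
Put $q=|P_y|$. Then $P_y$ is regular on $\Delta(x)\setminus\{y\}$, and some $G_x$-chief factor $W$ of $Z_x$ is a natural module for $L_x/C_{L_x}(W)\cong\SL_2(q)$.
\end{proposition}

Theorem~\ref{thm:onan} and Proposition~\ref{prop:notlnq} provide our starting point.

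\begin{lemma}\label{lem:semireg}
Every abelian subgroup of $P_y$ normalized by $G_{x,y}$ is semiregular on $\Delta(x)\setminus\{y\}$.\qed
\end{lemma}

By Lemma~\ref{lem:basic}(i)--(iii), $L_x/C_{L_x}(Z_x)$ is not a $p$-group. So we can fix a $G_x$-chief factor $W$ of $Z_x$ which $L_x$ does not centralize. Then $P_y$ is faithful on $W$. Indeed, otherwise $C_{G_x}(W)$ is transitive on $\Delta(x)$, so all the $P_u$ induce the same group on $W$. Then $L_x$ induces a non-trivial normal $p$-subgroup of the irreducible group $G_x/C_{G_x}(W)$, which is impossible.

Let $U$ be the dual of $W$, written additively. For $u\in\Delta(x)$ put $U_u=C_U(P_u)$, and let
$$\Lambda=\bigcup_{u\in\Delta(x)}U_u.$$
For $B\le G_x/Q_x$, let $\Fix(B)$ be the set of fixed points of $B$ in $\Delta(x)$.

\begin{lemma}\label{lem:fix}
Let $v\in\Delta(x)$.
\begin{enumerate}[(i)]
\item If $B\le P_v$, then $C_{G_x/Q_x}(B)$ is transitive on $\Fix(B)$, and $B\le P_u$ for all $u\in\Fix(B)$.
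\item Let $u\in\Delta(x)\setminus\{v\}$. Then $U_u\not\le U_v$. For $\lambda\in U_u\setminus U_v$ and $g\in P_v$, we have $\lambda^g=\lambda$ if $g$ fixes $u$, and $\lambda^g\notin U_u$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Put $C=C_{G_x/Q_x}(B)$ and let $u\in\Fix(B)$. Then $B$ normalizes $Z(P_u)$, so $C\cap Z(P_u)\ne1$. By Lemma~\ref{lem:semireg}, this $p$-group fixes only $u$. Hence the $C$-orbit of $u$ is the only one on $\Fix(B)$ of length prime to $p$. As $u$ was arbitrary, $C$ is transitive on $\Fix(B)$. Conjugating $B\le P_v$ by $C$ gives the second claim.

(ii). If $U_u\le U_v$, then by $2$-transitivity all these subspaces coincide. They then form a non-zero proper submodule of $U$, which is impossible. If $g$ fixes $u$, then $g\in P_u$ by (i), and so $g$ fixes $\lambda$. If $g$ moves $u$ and $\lambda^g\in U_u$, then $\lambda^g\in U_u\cap U_{u^g}\le U_v$ by Lemma~\ref{lem:basic}(iv), contrary to $\lambda\notin U_v$.
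\end{proof}

For every $A\le P_y$ we have
$$|[U,A]|=|W:C_W(A)|\le|Z_x:C_{Z_x}(A)|.$$
So by Lemma~\ref{lem:critical} there is a subgroup $A$ with
$$1\ne A\le P_y,\qquad[U,A,A]=0,\qquad|[U,A]|\le|A|.$$
We fix one of least order. It is abelian, being faithful and quadratic on $U$.

\begin{lemma}\label{lem:orbits}
We have $|[U,A]|=|A|$. If $\lambda\in\Lambda$ is not fixed by $A$, then its orbit is $\lambda^A=\lambda+[U,A]$.
\end{lemma}

\begin{proof}
Choose $u\in\Delta(x)\setminus\Fix(A)$ so that its stabilizer $B$ in $A$ is as large as possible. It is enough to show that $B=1$. For then Lemma~\ref{lem:fix}(ii) shows that every non-trivial orbit $\lambda^A$ in $\Lambda$ has length $|A|\ge|[U,A]|$, while $\lambda^A\subseteq\lambda+[U,A]$.

Assume that $B\ne1$. The minimality of $A$ gives $|[U,B]|>|B|$, so $[U,A]/[U,B]$ has order less than $|A:B|$. Pick $\lambda\in U_u\setminus U_y$. As $A$ is quadratic, $h\mapsto\lambda^h-\lambda$ is a homomorphism from $A$ to $[U,A]$. Hence there is $h\in A\setminus B$ with
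$$\lambda^h-\lambda\in[U,B].$$

For $v\in\Fix(B)$, let $\mathcal A_v$ be the set of conjugates of $A$ under $C_{G_x/Q_x}(B)$ which fix $v$. By Lemma~\ref{lem:fix}(i), these sets are non-empty and of equal size, and the members of $\mathcal A_v$ lie in $P_v$. Like $A$, each member contains $B$ and centralizes $[U,B]$.

Every member of $\mathcal A_u$ fixes $\lambda$ and therefore fixes $\lambda^h$. By Lemma~\ref{lem:fix}(ii), $\lambda^h\in U_{u^h}\setminus U_u$, and by the same lemma every member of $\mathcal A_u$ then fixes $u^h$. Thus $\mathcal A_u=\mathcal A_{u^h}=(\mathcal A_u)^h$, and $h$ normalizes the $p$-group $D=\langle\mathcal A_u\rangle$.

Since $|\Fix(D)|\equiv|\Delta(x)|\equiv1\pmod p$, the element $h$ fixes some $v\in\Fix(D)$. Now $v$ is fixed by $\langle B,h\rangle>B$, so the choice of $u$ forces $A\in\mathcal A_v$. But $\mathcal A_u\subseteq\mathcal A_v$, so these sets are equal. Hence $A$ fixes $u$, a contradiction.
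\end{proof}

Let $\mathcal C$ be the set of $G_{x,y}$-conjugates of $A$, and put $J=\langle\mathcal C\rangle\le P_y$. Lemma~\ref{lem:orbits} holds for every member of $\mathcal C$.

\begin{lemma}\label{lem:onefix}
$\Fix(A)=\{y\}$, and $\lambda^J=\lambda+[U,J]$ for all $\lambda\in\Lambda\setminus U_y$.
\end{lemma}

\begin{proof}
The subspaces $[U,A_1]$ with $A_1\in\mathcal C$ are conjugate under $G_{x,y}$ and have sum $[U,J]$. So none of them lies in the proper invariant subspace $[U,J,J]$ of $[U,J]$.

Suppose that $A_1,A_2\in\mathcal C$ have different fixed sets. These have equal size, so we can choose $u\in\Fix(A_1)\setminus\Fix(A_2)$ and $\lambda\in U_u\setminus U_y$. Then $\lambda$ is fixed by $A_1$ but not by $A_2$. For $\mu\in[U,A_2]$, Lemma~\ref{lem:orbits} gives $\lambda+\mu\in\Lambda$, and
$$(\lambda+\mu)^{A_1}\subseteq\lambda+\mu+[U,J,J].$$
This orbit cannot be a coset of $[U,A_1]$. So $A_1$ fixes $\lambda+\mu$, and hence fixes $\mu$. Thus $[U,A_2,A_1]=0$, and by symmetry $[U,A_1,A_2]=0$. The Three Subgroups Lemma yields $[A_1,A_2]=1$.

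Let $D$ be generated by the members of $\mathcal C$ with fixed set $\Fix(A)$. All other members centralize $D$, so $1\ne Z(D)\le Z(J)$. By Lemma~\ref{lem:semireg} applied to $Z(J)$, the group $Z(D)$ fixes only $y$. Hence $\Fix(A)=\{y\}$.

By Lemma~\ref{lem:fix}(ii), no member of $\mathcal C$ fixes a vector of $\Lambda\setminus U_y$. So by Lemma~\ref{lem:orbits} every $J$-orbit in this set is invariant under translation by each $[U,A_1]$ with $A_1\in\mathcal C$. This gives the second claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sl2}]
The subspace $T_y=[U,J]$ is $G_{x,y}$-invariant, so we may define $T_{y^g}=(T_y)^g$ for $g\in G_x$.

\step{1}{$T_v\cap U_u=0$ for distinct $u,v\in\Delta(x)$.}

We may take $v=y$. Let $\mu\in T_y\cap U_u$ and $\lambda\in U_u\setminus U_y$. By Lemma~\ref{lem:onefix}, $\lambda+\mu=\lambda^g$ for some $g\in J$. This vector lies in $U_u$, so $\mu=0$ by Lemma~\ref{lem:fix}(ii).

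\step{2}{$T_y=U_y$, and each non-zero vector of $U$ lies in exactly one $U_u$.}

Put $S_u=T_u\cap U_u=C_{T_u}(P_u)$, which is non-zero. If $0\ne\lambda\in S_u$ and $v\ne u$, then $\lambda\notin U_v$ by $\mathbf1^\circ$. By Lemma~\ref{lem:onefix}, $\lambda+S_v$ then consists of $G_x$-conjugates of $\lambda$. So the $G_x$-invariant set $\bigcup_uS_u$ is closed under addition, and by irreducibility it equals $U$. By $\mathbf1^\circ$, both $T_y$ and $U_y$ meet $S_u$ trivially for $u\ne y$. Hence $T_y=S_y=U_y$, and the claim follows.

\step{3}{$|U_y|=q$, $U=U_w\oplus U_y$, and $P_y=A$ is regular on $\Delta(x)\setminus\{y\}$.}

We now have $\Lambda=U$, so all $A$-orbits on $U\setminus U_y$ have length $|A|$. For $1\ne h\in A$ this gives $C_U(h)=U_y$, and so
$$|U_w|\le|U:U_y|=|[U,h]|\le|[U,A]|\le|T_y|=|U_w|.$$
All these numbers therefore equal $|A|$. Hence $U=U_w\oplus U_y$, and $|\Delta(x)|=|A|+1$ by $\mathbf2^\circ$. An element of $P_y$ fixing $w$ lies in $P_w$ by Lemma~\ref{lem:fix}(i), so it centralizes $U$ and is trivial. Thus $|P_y|\le|A|$, and $\mathbf3^\circ$ holds.

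\step{4}{$L_x$ induces $\SL_2(q)$ on $U$, in its natural action.}

Identify $U$ with $T\oplus T$ so that $U_w=T\oplus0$, $U_y=0\oplus T$ and a third subspace $U_u$ is the diagonal. Since $P_y$ centralizes $U_y$ and $U/U_y$, and likewise for $P_w$, the groups $P_y$ and $P_w$ consist of the maps
\begin{align*}
\rho(\alpha)&:(\xi,\eta)\mapsto(\xi,\eta+\xi\alpha),\qquad\alpha\in F,\\
\sigma(\beta)&:(\xi,\eta)\mapsto(\xi+\eta\beta,\eta),\qquad\beta\in F',
\end{align*}
respectively, where $F$ and $F'$ are additive subgroups of $\End(T)$ of order $q$.

By $\mathbf3^\circ$, the subspaces $U_u$ with $u\ne w,y$ are the sets $\{(\xi,\xi\alpha)\mid\xi\in T\}$ with $0\ne\alpha\in F$. They are also the sets $\{(\eta\beta,\eta)\mid\eta\in T\}$ with $0\ne\beta\in F'$. Hence $1\in F\cap F'$, and each non-zero element of $F$ has an inverse in $F'$. The product $\rho(1)\sigma(-1)\rho(1)$ sends $(\xi,\xi\alpha)$ to $(-\xi\alpha,\xi)$ and permutes the $U_u$. Therefore $F=F'$.

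Fix $0\ne\varepsilon\in T$. Then $\alpha\mapsto\varepsilon\alpha$ is a bijection from $F$ to $T$. The product $\xi\circ(\varepsilon\alpha)=\xi\alpha$ makes $T$ a semifield with identity $\varepsilon$, and it has the right inverse property because $F$ is closed under inversion. By Theorem~\ref{thm:field}, $T$ is a field, and $F$ is its set of multiplications. So $P_y$ and $P_w$ induce the two groups of unitriangular matrices over $\F_q$. As $L_x=\langle Q_w,Q_y\rangle$ by $\mathbf3^\circ$, this proves $\mathbf4^\circ$.

\medskip
The natural $\SL_2(q)$-module is self-dual, so the proposition follows.
\end{proof}

\section{The main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $q$ and $W$ as in Section~4. Since $P_y$ is faithful on the natural module $W$, every subgroup $1\ne A\le P_y$ satisfies
$$|Z_x:C_{Z_x}(A)|\ge|W:C_W(A)|=q\ge|A|.$$
Offenders exist by Lemma~\ref{lem:critical}. It follows that $P_y$ is the only offender, that $|Z_x:Z_y|=q$, and that
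\begin{equation}\label{eq:cent}
C_{Z_x}(g)=Z_y\quad\text{for all }g\in Q_y\setminus Q_x.
\end{equation}
So Lemma~\ref{lem:push} applies. In particular, $Q_x=Z_x$ is elementary abelian and $Q_y=Q_xQ_z$.

Choose $u\in\Delta(y)\setminus\{x,z\}$ and $c\in Q_u\setminus Z_y$, and write $c=hk$ with $h\in Q_x$ and $k\in Q_z$. Since $c$ lies in neither $Q_x$ nor $Q_z$, we have $h\notin Z_y$ and $k\notin Q_x$. Hence $[h,k]\ne1$ by \eqref{eq:cent}. As $h^p=k^p=(hk)^p=1$, the prime $p$ is odd.

Because $L_x=\langle Q_w,Q_y\rangle$, the group $C=C_{Q_x}(L_x)$ equals $Z_w\cap Z_y$ and so has index at most $q^2$ in $Q_x$. The chief factor $W$ has order $q^2$ and is not centralized by $L_x$, so $Q_x/C\cong W$. Now $C_{L_x}(W)$ centralizes both $C$ and $Q_x/C$. Since $C_{G_x}(Q_x)\le Q_x$, it is a normal $p$-subgroup of $G_x$, and it equals $Q_x$ by Lemma~\ref{lem:basic}(ii). Thus $L_x/Q_x\cong\SL_2(q)$.

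The map $u\mapsto P_u$ is a $G_x$-equivariant bijection from $\Delta(x)$ to the $q+1$ Sylow $p$-subgroups of $L_x/Q_x$, that is, to the projective line. On this set $L_x$ induces $\PSL_2(q)$ and $\Aut(\SL_2(q))$ induces $\PGaL_2(q)$. This proves (a).

Finally, $Q_y$ is a Sylow $p$-subgroup of $L_x$, and any complement to $Z_y$ in the elementary abelian group $Q_z$ is a complement to $Q_x$ in $Q_y$. By Gasch\"utz's theorem, $Q_x$ has a complement $S\cong\SL_2(q)$ in $L_x$. The central involution $\tau$ of $S$ inverts $Q_x/C$, so $Q_x=C\times[Q_x,\tau]$ and
$$L_x=C\times[Q_x,\tau]S\cong C\times\ASL_2(q).$$
Hence $O^p(L_x)\cong O^p(\ASL_2(q))$. This last group is $\ASL_2(q)'$, since both equal $\ASL_2(q)$ when $q>3$ and both equal $3^2{:}\mathrm Q_8$ when $q=3$. This proves (b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} J. van Bon and C. Parker, \emph{Vertex stabilizers of locally $s$-arc transitive graphs of pushing up type}, arXiv preprint, December 2023.

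\bibitem{BS} J. van Bon and B. Stellmacher, \emph{Locally $s$-transitive graphs}, J. Algebra \textbf{441} (2015), 243--293.

\bibitem{CD} A. Chermak and A. Delgado, \emph{A measuring argument for finite groups}, Proc. Amer. Math. Soc. \textbf{107} (1989), 907--914.

\bibitem{Gl} G. Glauberman, \emph{A sufficient condition for $p$-stability}, Proc. London Math. Soc. (3) \textbf{25} (1972), 253--287.

\bibitem{HP} D. R. Hughes and F. C. Piper, \emph{Projective Planes}, Graduate Texts in Mathematics 6, Springer, New York, 1973.

\bibitem{Ka} W. M. Kantor, \emph{Linear groups containing a Singer cycle}, J. Algebra \textbf{62} (1980), 232--234.

\bibitem{KS} H. Kurzweil and B. Stellmacher, \emph{The Theory of Finite Groups: An Introduction}, Universitext, Springer, New York, 2004.

\bibitem{MS} U. Meierfrankenfeld and B. Stellmacher, \emph{Pushing up weak $BN$-pairs of rank two}, Comm. Algebra \textbf{21} (1993), 825--934.

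\bibitem{ON} M. O'Nan, \emph{A characterization of $L_n(q)$ as a permutation group}, Math. Z. \textbf{127} (1972), 301--314.

\bibitem{St} B. Stellmacher, \emph{Pushing up}, Arch. Math. (Basel) \textbf{46} (1986), 8--17.

\bibitem{Zs} K. Zsigmondy, \emph{Zur Theorie der Potenzreste}, Monatsh. Math. Phys. \textbf{3} (1892), 265--284.

\end{thebibliography}

\end{document}
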